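\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The weighted B\"ottcher--Wenzel inequality]{The weighted B\"ottcher--Wenzel inequality:
a short proof of the Ky Fan norm form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Suzuki's sharp inequality
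$\norm{XZY-YZX}\le(s_1^2+s_2^2)^{1/2}\norm X\norm Y$ for complex rectangular matrices, where
$\norm\cdot$ is the Frobenius norm and $s_1,s_2$ are the two largest singular values of $Z$.  It
contains the weighted B\"ottcher--Wenzel inequality conjectured by Mayumi, Kimura, Ohno and
Chru\'sci\'nski.  The only tools are the singular value decomposition and the Cauchy--Schwarz
inequality.  After passing to the dual, we split the constant as $(s_1^2-s_2^2)+2s_2^2$, and each
summand is accounted for by an elementary inequality in which $Z$ does not appear.  All sizes and all
$Z$ are handled at once, and the same estimates yield the cases of equality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The conjecture}
All matrices are complex, $\ip XY=\Tr(X^*Y)$, and $\norm X=\ip XX^{1/2}$.  The B\"ottcher--Wenzel
inequality
\begin{equation}\label{eq:BW}
\norm{XY-YX}^2\le2\norm X^2\norm Y^2\qquad(X,Y\in M_n)
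\end{equation}
goes back to \cite{BW2005}.  It was established for real matrices in \cite{VongJin,Lu2011} and for
complex ones in \cite{BW2008}; other proofs are in \cite{Audenaert2010,Lu2012}.  A positive definite
$\omega\in M_n$ defines the weighted norm $\norm A_\omega=\norm{A\omega^{1/2}}$, for which Mayumi,
Kimura, Ohno and Chru\'sci\'nski proposed the following extension of \eqref{eq:BW}.

\begin{conjecture}[{\cite[Conjecture~1, (14)]{MKOC24}}]\label{conj:MKOC}
If $n\ge2$ and $\lambda_1\le\lambda_2$ are the two smallest eigenvalues of $\omega$, then
\begin{equation}\label{eq:weighted}
\norm{AB-BA}_\omega^2\le\Bigl(\frac1{\lambda_1}+\frac1{\lambda_2}\Bigr)
\norm A_\omega^2\,\norm B_\omega^2\qquad(A,B\in M_n).
\end{equation}
\end{conjecture}

\subsection{Known results}
The conjecture is now a theorem.  Earlier partial results, which assume that $n=2$ or that a factor is
normal or of rank one, are collected in \cite[Table~1]{Suzuki}.  We know of two proofs of the general
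case, due to Shikunov \cite{Shikunov} and, independently, to Suzuki \cite{Suzuki}; for the former we
rely on the account in \cite[Section~1.2]{Suzuki}.  Both use an identity of Audenaert type and a
reduction to pure states to arrive at a stronger \emph{two-vector inequality}.  Both then pass by
convexity to weights with at most two distinct eigenvalues, and from there to dimension three.  The
remaining case is settled by a determinant identity, for a $9\times9$ matrix in \cite{Shikunov} and for
a $4\times4$ matrix in \cite{Suzuki}.

Suzuki states his result as a bound for $XZY-YZX$ with arbitrary $Z$.  Before that,
$\norm{XZY-YZX}\le C\norm X\norm Y$ was known with $C=\norm Z$ \cite{Laszlo2022,Nobori2025} and with
$C=\sqrt2\,\norm Z_{\mathrm{op}}$ (see \cite{ShiZhang}).

\subsection{Main results}
The three theorems below are taken from \cite[Theorems~1.2--1.4 and Remark~3.14]{Suzuki}; what is new
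here is their proof.  Denote the singular values of $Z$ by $s_1\ge s_2\ge\cdots$, continued by zeros,
and its Ky Fan $(2),2$ norm by $\norm Z_{(2),2}=(s_1^2+s_2^2)^{1/2}$.

\begin{theorem}[norm form]\label{thm:norm}
Let $p,q\ge1$ and $Z\in M_{q\times p}$.  Then
\begin{equation}\label{eq:norm}
\norm{XZY-YZX}\le\norm Z_{(2),2}\,\norm X\,\norm Y\qquad(X,Y\in M_{p\times q}).
\end{equation}
Unless $p=q=1$, some pair of nonzero matrices $X,Y$ gives equality.
\end{theorem}

\begin{theorem}[weighted form]\label{thm:weighted}
Conjecture~\ref{conj:MKOC} is true.  For every $\omega$ its constant is attained by nonzero $A,B$,
which can be taken real if $\omega$ is real.
\end{theorem}

The \emph{support} of a square matrix $C$ is the subspace $\supp C=\ran C+\ran C^*$.  An orthogonal
projection $\Pi$ satisfies $C=\Pi C\Pi$ exactly when its range contains $\supp C$.  A \emph{plane} is a
two-dimensional subspace.

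\begin{theorem}[equality]\label{thm:eq}
Let $Z\in M_n$ be positive semidefinite with $s_2>0$.  Nonzero $X,Y\in M_n$ give equality in
\eqref{eq:norm} if and only if their supports lie in a $Z$-invariant plane $\mathcal E$ such that
$Z|_{\mathcal E}$ has the eigenvalues $s_1,s_2$ and the three operators $X|_{\mathcal E}$,
$Y|_{\mathcal E}$, $(Z|_{\mathcal E})^{-1}$ are pairwise orthogonal.
\end{theorem}

Every $Z$ can be made square and positive semidefinite (Section~\ref{subsec:normal}).  The choice
$Z=\omega^{-1/2}$ gives the cases of equality in \eqref{eq:weighted}; see the end of
Section~\ref{subsec:equality}.  The second theorem of \cite{Suzuki}, the two-vector inequality with
its best constant, is not needed for these results and is not reproved here.

\subsection{Sketch of the proof}
We pair $XZY-YZX$ with a matrix $W$ of norm one and obtain $\Tr\bigl(X(ZP-QZ)\bigr)$, where $P=YW$ and
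$Q=WY$.  There are three steps.

\emph{Choice of a basis.}  The expression is alternating in $X,Y$, so we may replace them by any
orthonormal basis of their span.  One linear condition on $Y$ ensures $\norm P^2+\norm Q^2\le1$
(Lemma~\ref{lem:basis}).

\emph{Splitting the constant.}  For diagonal $Z$, a comparison of single entries gives
\[
\norm{ZP-QZ}^2\le(s_1^2-s_2^2)\,\beta(P,Q)+2s_2^2\bigl(\norm P^2+\norm Q^2\bigr),
\]
where $\beta$ involves only the \emph{borders} of $P$ and $Q$, that is, their first rows and columns
(Lemma~\ref{lem:split}).

\emph{The border inequality.}  Multiplying out two block matrices shows that $\beta(P,Q)\le1$
(Lemma~\ref{lem:border}).

Several ingredients have precedents.  Lu's proof of \eqref{eq:BW} in \cite{Lu2012}, which follows
\cite{BW2005} in using the singular value decomposition, treats $\Lambda B-C\Lambda$ entry by entry for
diagonal $\Lambda$, and avoids the one bad direction by a choice inside a two-dimensional space.  Our
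first two steps adapt these ideas.  The estimate in Lemma~\ref{lem:basis} is a variant of the known
inequality $\norm{YW}^2+\norm{WY}^2\le\norm Y^2\norm W^2+\abs{\Tr(YW)}^2$; see
\cite[Proposition~3.1]{SuzukiCompounds} and the reference given there.  Trace duality for $XZY-YZX$
appears in \cite[Remark~4.7]{Suzuki}.  Finally, $\beta(YW,WY)$ is the two-vector functional of
\cite{Suzuki} in other coordinates, and Lemma~\ref{lem:border} is a weak form of the two-vector
inequality, with a Frobenius norm in place of the Ky Fan norm (Section~\ref{sec:conclusion}).  The new
observations are that this weak form has a direct proof, and that it suffices once it is applied to
the dual pair $Y,W$ and the constant is split.

\section{From the norm form to a border inequality}\label{sec:reduction}

We write $T_Z(X,Y)=XZY-YZX$.  The standard basis vectors are $e_i$ and the matrix units are $E_{ij}$.

\subsection{Normalisation}\label{subsec:normal}
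If $Z=U\Sigma V$ is a singular value decomposition, with $U,V$ unitary, then
$T_\Sigma(VXU,VYU)=V\,T_Z(X,Y)\,U$.  So $Z$ may be replaced by $\Sigma$.  Appending zero rows and
columns to $X,Y,Z$ changes neither side of \eqref{eq:norm}.  It is therefore enough to prove
\eqref{eq:norm} when
\begin{equation}\label{eq:normal}
p=q=n\ge2,\qquad Z=\diag(s_1,\dots,s_n),\qquad s_1\ge\dots\ge s_n\ge0,
\end{equation}
and we assume this in the rest of the section.

\subsection{Duality and the choice of a basis}
Since the trace is cyclic,
\begin{equation}\label{eq:dual}
\Tr\bigl(T_Z(X,Y)\,W\bigr)=\Tr\bigl(X\,(ZYW-WYZ)\bigr)\qquad(X,Y,W\in M_n).
\end{equation}

\begin{lemma}[choice of a basis]\label{lem:basis}
Let $W\in M_n$.  Every two-dimensional subspace of $M_n$ has an orthonormal basis $X_0,Y_0$ such that
\[
\norm{Y_0W}^2+\norm{WY_0}^2\le\norm W_{(2),2}^2\le\norm W^2 .
\]
\end{lemma}

\begin{proof}
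Write $W=\sum_it_iu_iv_i^*$ with $t_1\ge\dots\ge t_n\ge0$ and orthonormal bases $(u_i)$, $(v_i)$ of
$\C^n$.  The subspace contains a matrix $Y_0$ of norm one satisfying the single linear equation
$v_1^*Y_0u_1=0$; complete it to an orthonormal basis.  The numbers $\eta_{ij}=v_i^*Y_0u_j$ satisfy
$\sum\abs{\eta_{ij}}^2=1$ and $\eta_{11}=0$.  Hence
\begin{equation}\label{eq:basis}
\norm{Y_0W}^2+\norm{WY_0}^2=\sum_{(i,j)\ne(1,1)}(t_j^2+t_i^2)\abs{\eta_{ij}}^2\le t_1^2+t_2^2 ,
\end{equation}
as claimed.
\end{proof}

\subsection{Splitting the constant}
For $P=(p_{ij})$ and $Q=(q_{ij})$ in $M_n$ define
\[
\beta(P,Q)=\abs{p_{11}-q_{11}}^2
+\sum_{j=2}^n\bigl(\abs{p_{1j}}^2+\abs{p_{j1}}^2+\abs{q_{1j}}^2+\abs{q_{j1}}^2\bigr).
\]

\begin{lemma}[splitting]\label{lem:split}
For all $P,Q\in M_n$,
\[
\norm{ZP-QZ}^2\le(s_1^2-s_2^2)\,\beta(P,Q)+2s_2^2\bigl(\norm P^2+\norm Q^2\bigr).
\]
\end{lemma}

\begin{proof}
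The $(i,j)$ entry of $ZP-QZ$ is $s_ip_{ij}-s_jq_{ij}$.  In the corner we use
\[
s_1^2\abs{p_{11}-q_{11}}^2\le(s_1^2-s_2^2)\abs{p_{11}-q_{11}}^2
+2s_2^2\bigl(\abs{p_{11}}^2+\abs{q_{11}}^2\bigr).
\]
For $(i,j)\ne(1,1)$ we use the Cauchy--Schwarz inequality
\[
\abs{s_ip_{ij}-s_jq_{ij}}^2\le(s_i^2+s_j^2)\bigl(\abs{p_{ij}}^2+\abs{q_{ij}}^2\bigr).
\]
Here $s_i^2+s_j^2\le(s_1^2-s_2^2)+2s_2^2$ if one of $i,j$ equals $1$, and $s_i^2+s_j^2\le2s_2^2$ if
neither does.  Summing over $i,j$ gives the lemma.
\end{proof}

\section{The border inequality and the proofs of the theorems}\label{sec:proofs}

\subsection{The border inequality}

\begin{lemma}[border inequality]\label{lem:border}
For $n\ge2$ and all $Y,W\in M_n$ one has $\beta(YW,WY)\le\norm Y^2\norm W^2$.
\end{lemma}

\begin{proof}
Write
\[
Y=\begin{pmatrix}y&a^*\\ b&Y_1\end{pmatrix},\qquad
W=\begin{pmatrix}w&f^*\\ g&W_1\end{pmatrix}\qquad(y,w\in\C,\quad a,b,f,g\in\C^{n-1}).
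\]
Let $d_Y=\abs y^2+\norm{Y_1}^2$ and $o_Y=\norm a^2+\norm b^2$ be the contributions of the diagonal and
the off-diagonal blocks to $\norm Y^2$, and define $d_W,o_W$ in the same way.  Block multiplication
gives
\begin{multline*}
\beta(YW,WY)=\abs{a^*g-f^*b}^2+\norm{yf^*+a^*W_1}^2+\norm{wb+Y_1g}^2\\
+\norm{wa^*+f^*Y_1}^2+\norm{yg+W_1b}^2 .
\end{multline*}
Expand the four squared norms.  As the Frobenius norm is submultiplicative, the eight square terms add
up to at most $d_Yo_W+o_Yd_W$.  With $M=fa^*+bg^*$ and $N=\bar yW_1+wY_1^*$, the four cross terms add
up to
\[
2\re\bigl(\bar y\,(a^*W_1f+g^*W_1b)+w\,(a^*Y_1^*f+g^*Y_1^*b)\bigr)
=2\re\Tr(NM)\le\norm N^2+\norm M^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\norm N^2\le\bigl(\abs y\norm{W_1}+\norm{Y_1}\abs w\bigr)^2\le d_Yd_W .
\]
The cross terms of $\norm M^2$ and of $\abs{a^*g-f^*b}^2$ are $2\re\bigl((f^*b)(g^*a)\bigr)$ and its
negative, so
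\[
\norm M^2+\abs{a^*g-f^*b}^2
=\norm a^2\norm f^2+\norm b^2\norm g^2+\abs{a^*g}^2+\abs{f^*b}^2\le o_Yo_W .
\]
Altogether $\beta(YW,WY)\le(d_Y+o_Y)(d_W+o_W)=\norm Y^2\norm W^2$.
\end{proof}

\subsection{\texorpdfstring{Proofs of Theorems~\ref{thm:norm} and~\ref{thm:weighted}}{Proofs of the
norm form and the weighted form}}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Assume \eqref{eq:normal} and put $T=T_Z(X,Y)$.  We may suppose that $T\ne0$, so that $X,Y$ are linearly
independent.  Put $W=T^*/\norm T$, let $X_0,Y_0$ be the basis of $\spn\{X,Y\}$ given by
Lemma~\ref{lem:basis}, and put $P=Y_0W$, $Q=WY_0$.  Lemmas~\ref{lem:basis} and~\ref{lem:border} give
$\norm P^2+\norm Q^2\le1$ and $\beta(P,Q)\le1$.  Hence, by Lemma~\ref{lem:split},
\begin{equation}\label{eq:chain1}
\norm{ZP-QZ}^2\le(s_1^2-s_2^2)+2s_2^2=\norm Z_{(2),2}^2 .
\end{equation}
Since $T_Z$ is bilinear and alternating, $T=\delta\,T_Z(X_0,Y_0)$, where $\delta$ is the $2\times2$
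determinant of the coordinates of $X,Y$ in the basis $X_0,Y_0$.  It satisfies
$\abs\delta^2=\norm X^2\norm Y^2-\abs{\ip XY}^2$.  By \eqref{eq:dual} and \eqref{eq:chain1},
\begin{equation}\label{eq:chain2}
\norm T=\Tr(TW)=\delta\Tr\bigl(X_0(ZP-QZ)\bigr)\le\abs\delta\,\norm{ZP-QZ}
\le\norm X\norm Y\norm Z_{(2),2}.
\end{equation}
This proves \eqref{eq:norm}.

To attain the constant, return to the original $p,q$, and let $Z$ be rectangular diagonal with the
entries $s_i$, as Section~\ref{subsec:normal} allows.  If $p,q\ge2$, then
$T_Z(E_{12},E_{21})=s_2E_{11}-s_1E_{22}$.  Otherwise $s_2=0$, and we have
$T_Z(E_{11},E_{12})=s_1E_{12}$ if $p=1<q$, and $T_Z(E_{21},E_{11})=s_1E_{21}$ if $q=1<p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
As in \cite[Lemma~2.1]{Suzuki}, substitute
\begin{equation}\label{eq:subst}
X=A\omega^{1/2},\qquad Y=B\omega^{1/2},\qquad Z=\omega^{-1/2}.
\end{equation}
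Then $T_Z(X,Y)=(AB-BA)\omega^{1/2}$ and $\norm Z_{(2),2}^2=\lambda_1^{-1}+\lambda_2^{-1}$, which turns
\eqref{eq:norm} into \eqref{eq:weighted}.  Let $h_1,h_2$ be orthonormal eigenvectors of $\omega$ for
$\lambda_1,\lambda_2$, chosen real if $\omega$ is real.  For the pair $A=h_1h_2^*$, $B=h_2h_1^*$ of
\cite{MKOC24}, both sides of \eqref{eq:weighted} equal $\lambda_1+\lambda_2$.
\end{proof}

\subsection{\texorpdfstring{Equality in \eqref{eq:norm}}{Equality}}\label{subsec:equality}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
\emph{Sufficiency.}  This is the known computation for $n=2$; compare \cite[Section~2.1]{MKOC24} and
\cite[Proposition~3.9]{Suzuki}.  Restrict to $\mathcal E$ and rescale, so that $Z=\diag(s_1,s_2)$ with
$s_1^2+s_2^2=1$.  As $X,Y\perp Z^{-1}$, there are $x,y\in\C^3$ such that
\[
X=\begin{pmatrix}s_1x_1&x_2\\ x_3&-s_2x_1\end{pmatrix},\quad
Y=\begin{pmatrix}s_1y_1&y_2\\ y_3&-s_2y_1\end{pmatrix},\quad
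T_Z(X,Y)=\begin{pmatrix}s_2m_{23}&m_{12}\\ -m_{13}&-s_1m_{23}\end{pmatrix},
\]
where $m_{ij}=x_iy_j-x_jy_i$.  The map $x\mapsto X$ is a linear isometry and $X\perp Y$, so Lagrange's
identity gives $\norm{T_Z(X,Y)}^2=\sum_{i<j}\abs{m_{ij}}^2=\norm X^2\norm Y^2$.

\emph{Necessity.}  After a unitary similarity, \eqref{eq:normal} holds.  We keep the notation of the
proofs of Theorem~\ref{thm:norm} and Lemma~\ref{lem:basis}.  Equality holds throughout
\eqref{eq:chain1} and \eqref{eq:chain2}.  Therefore $X\perp Y$, Lemma~\ref{lem:split} is an equality
for $P,Q$, and, because $s_2>0$,
\begin{equation}\label{eq:tight}
\norm P^2+\norm Q^2=1,\qquad\text{and}\qquad\beta(P,Q)=1\ \text{ if }s_1>s_2 .
\end{equation}
Moreover, by Theorem~\ref{thm:norm}, $(X_0,Y_0)$ maximises the modulus of the alternating form
\eqref{eq:dual} among pairs of matrices of norm one.  The equality case of the Cauchy--Schwarz
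inequality, applied in each variable, gives
\begin{equation}\label{eq:multiples}
X_0^*\in\C\,(ZY_0W-WY_0Z),\qquad Y_0^*\in\C\,(ZX_0W-WX_0Z).
\end{equation}

\emph{Step 1: $P$ and $Q$ are traceless.}  Every entrywise estimate in the proof of
Lemma~\ref{lem:split} is an equality.  Thus $s_jp_{ij}+s_iq_{ij}=0$ for all $i,j$, and
$p_{ij}=q_{ij}=0$ whenever $\min\{s_i,s_j\}<s_2$.  So the supports of $P$ and $Q$ lie in
$\mathcal K=\spn\{e_i:s_i\ge s_2\}$, where $Z$ is invertible, and $Q=-Z^{-1}PZ$ on $\mathcal K$.  Since
also $\Tr P=\Tr(Y_0W)=\Tr Q$, both traces vanish.  By \eqref{eq:tight}, both matrices are nonzero.

\emph{Step 2: their supports are planes.}  Put $\mathcal E=\supp P$ and $\mathcal E'=\supp Q$.  The
support of a nonzero traceless matrix has dimension at least two.  By \eqref{eq:basis} and
\eqref{eq:tight}, $t_1^2+t_2^2=1$ and $t_k=0$ for $k\ge3$.  If $t_2>0$, equality in \eqref{eq:basis}
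forces $\eta_{ij}=0$ unless $i,j\le2$, so that $\mathcal E=\spn\{v_1,v_2\}$ and
$\mathcal E'=\spn\{u_1,u_2\}$.  If $t_2=0$, then $W=u_1v_1^*$, so that
$\mathcal E=\spn\{v_1,Y_0u_1\}$ and $\mathcal E'=\spn\{u_1,Y_0^*v_1\}$.  In both cases
$\mathcal E,\mathcal E'$ are planes, $\ran W^*\subseteq\mathcal E$ and $\ran W\subseteq\mathcal E'$.

\emph{Step 3: $\mathcal E$ is invariant.}  Let $\Pi,\Pi'$ be the orthogonal projections onto
$\mathcal E,\mathcal E'$.  A traceless $2\times2$ matrix $C$ satisfies $C^*C+CC^*=\norm C^2I$.  If
$s_1>s_2$, it follows that
\begin{align*}
1=\beta(P,Q)&\le\norm{Pe_1}^2+\norm{P^*e_1}^2+\norm{Qe_1}^2+\norm{Q^*e_1}^2\\
&=\norm P^2\norm{\Pi e_1}^2+\norm Q^2\norm{\Pi'e_1}^2\le1,
\end{align*}
whence $e_1\in\mathcal E$.  Now $\mathcal E\subseteq\mathcal K$, and $Z=s_2I+(s_1-s_2)E_{11}$ on
$\mathcal K$.  So, whether $s_1>s_2$ or $s_1=s_2$, the plane $\mathcal E$ is invariant under $Z$ and
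$Z|_{\mathcal E}$ has the eigenvalues $s_1,s_2$.

\emph{Step 4: conclusion.}  Since $\Pi$ commutes with $Z$, the relation $Q=-Z^{-1}PZ$ gives
$\mathcal E'=\mathcal E$, and so $\supp W\subseteq\mathcal E$.  By \eqref{eq:multiples}, $X_0^*$ is a
multiple of $ZP-QZ$, so $\supp X_0\subseteq\mathcal E$, and then also
$\supp Y_0\subseteq\mathcal E$.  On $\mathcal E$ we have $\Tr\bigl((ZCW-WCZ)Z^{-1}\bigr)=0$ for every
$C$.  Hence \eqref{eq:multiples} shows that $X_0|_{\mathcal E}$ and $Y_0|_{\mathcal E}$ are orthogonal
to $(Z|_{\mathcal E})^{-1}$.  These properties pass to the linear combinations $X$ and $Y$.
\end{proof}

Under \eqref{eq:subst}, Theorem~\ref{thm:eq} says that nonzero $A,B$ give equality in
\eqref{eq:weighted} exactly when their supports lie in a plane $\mathcal E$ spanned by eigenvectors of
$\omega$ for $\lambda_1,\lambda_2$ and $\Tr(\omega A)=\Tr(\omega B)=\Tr(\omega A^*B)=0$.  The condition
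$\Tr(\omega A)=0$ prevents $\supp A$ from being a line.  Thus $\mathcal E=\supp A$, and this plane has
a real basis when $A$ is real.

\section{A concluding remark}\label{sec:conclusion}

The estimate of the form \eqref{eq:dual} in the proof of Theorem~\ref{thm:norm} applies to every $W$.
If we keep the bound $\norm W_{(2),2}^2$ of Lemma~\ref{lem:basis} and take the supremum over $X$, we
obtain
\begin{equation}\label{eq:refined}
\norm{ZYW-WYZ}^2\le\Bigl((s_1^2-s_2^2)\norm W^2+2s_2^2\norm W_{(2),2}^2\Bigr)\norm Y^2
\qquad(Y,Z,W\in M_n).
\end{equation}
By \eqref{eq:dual} this strengthens \eqref{eq:norm}.  For $Z=I$ it is the refinement of \eqref{eq:BW}
found in \cite{Audenaert2010,Wenzel2010}.

The Frobenius norm of $W$ in \eqref{eq:refined} comes from Lemma~\ref{lem:border} alone.  Suzuki's
two-vector inequality \cite[Corollary~3.8]{Suzuki}, with $(Y,E_{11},W)$ in place of his $(X,Y,Z)$, is
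the sharper bound $\beta(YW,WY)\le\norm Y^2\norm W_{(2),2}^2$.  It was not used above, but
substituting it for Lemma~\ref{lem:border} improves \eqref{eq:refined} to the symmetric inequality
\[
\norm{ZYW-WYZ}\le\norm Z_{(2),2}\,\norm Y\,\norm W_{(2),2}.
\]
Here the Ky Fan norms fall on the two outer factors.  The conjecture in \cite[Section~5]{Suzuki} places
them on two adjacent factors, and our argument does not decide it.

\begin{thebibliography}{99}

\bibitem{Audenaert2010}
K.~M.~R. Audenaert, \emph{Variance bounds, with an application to norm bounds for commutators},
Linear Algebra Appl. \textbf{432} (2010), 1126--1143.

\bibitem{BW2005}
A.~B\"ottcher and D.~Wenzel, \emph{How big can the commutator of two matrices be and how big is it
typically?}, Linear Algebra Appl. \textbf{403} (2005), 216--228.

\bibitem{BW2008}
A.~B\"ottcher and D.~Wenzel, \emph{The Frobenius norm and the commutator}, Linear Algebra Appl.
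\textbf{429} (2008), 1864--1885.

\bibitem{Laszlo2022}
L.~L\'aszl\'o, \emph{A norm inequality for three matrices}, Electron. J. Linear Algebra \textbf{38}
(2022), 221--226.

\bibitem{Lu2011}
Z.~Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. \textbf{261}
(2011), 1284--1308.

\bibitem{Lu2012}
Z.~Lu, \emph{Remarks on the B\"ottcher--Wenzel inequality}, Linear Algebra Appl. \textbf{436} (2012),
2531--2535; arXiv:1106.1827.

\bibitem{MKOC24}
A.~Mayumi, G.~Kimura, H.~Ohno and D.~Chru\'sci\'nski, \emph{B\"ottcher--Wenzel inequality for weighted
Frobenius norms and its application to quantum physics}, Linear Algebra Appl. \textbf{700} (2024),
35--49.

\bibitem{Nobori2025}
M.~Nobori, \emph{A generalization of the B\"ottcher--Wenzel inequality for three rectangular
matrices}, Linear Algebra Appl. \textbf{725} (2025), 135--144.

\bibitem{ShiZhang}
S.~Shi and J.~Zhang, \emph{Proof of Nobori's generalized B\"ottcher--Wenzel inequality conjecture},
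arXiv:2609.23520 (2026).

\bibitem{Shikunov}
Shikunov, preprint of 26 September 2026, cited after \cite[Section~1.2]{Suzuki}.

\bibitem{Suzuki}
T.~Suzuki, \emph{The weighted B\"ottcher--Wenzel inequality: cases of equality and a Ky Fan norm
form}, arXiv:2611.28196, version of 28 November 2026.

\bibitem{SuzukiCompounds}
T.~Suzuki, \emph{Second compounds and the one-parameter B\"ottcher--Wenzel conjecture for $q<-1$},
arXiv:2612.35172 (2026).

\bibitem{VongJin}
S.-W. Vong and X.-Q. Jin, \emph{Proof of B\"ottcher and Wenzel's conjecture}, Oper. Matrices
\textbf{2} (2008), 435--442.

\bibitem{Wenzel2010}
D.~Wenzel, \emph{Dominating the commutator}, in: Topics in Operator Theory, Vol.~1, Oper. Theory Adv.
Appl. \textbf{202}, Birkh\"auser, Basel, 2010, 579--600.

\end{thebibliography}

\end{document}
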